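# A short proof of the entropy bounds for grammar compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gańczorz proved that Re-Pair, with either incremental or entropy encoding, compresses a string $S$ of length $n$ over $\sigma$ letters to $\frac32 nH_k(S)+o(n\log\sigma)$ bits for $k=o(\log_\sigma n)$. We give a short, self-contained proof. Each word receives a cost that is subadditive, is at most $\log n$, and satisfies Kraft's inequality up to a constant on the symbols of a grammar. One count of cheap pairs and one potential inequality then give the bound for both encodings, with a sharper error term. The same tools recover his bounds for Greedy, for early stopping and for irreducible grammars. For fixed-length codes of irreducible grammars they lower the constant from $6$ to $5$.

## 1 Introduction

A grammar compressor describes its input by a context-free grammar that generates only that string, and then writes the grammar as a sequence of bits. Two well-known heuristics are Re-Pair [10] and Greedy [1]. Their grammars can be larger than the smallest one by a factor $\Omega(\log n/\log\log n)$ [2, 7]. Their bit-size, however, is within a small constant factor of the $k$-th order empirical entropy, up to lower-order terms. For the simple encodings used in practice, the best constants known to us are due to Gańczorz [5].

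**Our contribution.** We give a simpler proof of the main result of [5].

**Theorem 1** (cf. [5]). *Let $S$ be a string of length $n$ over an alphabet of size $\sigma$, and let $k=o(\log_\sigma n)$. With incremental encoding, and also with entropy encoding, the output of Re-Pair takes at most*
$$\left(\frac32+O\!\left(\frac{k\log\sigma+\log\log n}{\log n}\right)\right)nH_k(S)+O\!\left(\frac n{\log n}+\sigma\right)\ \le\ \frac32\,nH_k(S)+o(n\log\sigma)$$
*bits.*

The proof in [5] compares the empirical entropies of several strings over changing alphabets. It applies a theorem on parsings (Theorem 2 below) several times, for both upper and lower bounds. It also needs:

- a separate theorem showing that the working string becomes short;
- an estimate for the entropy of phrase lengths;
- estimates for the effect of inserting and deleting letters;
- a different replacement lemma for each of the two encodings.

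Our proof uses none of these. We fix one cost function before the algorithm starts, so the cost of a symbol never changes. Counting cheap pairs gives a linear inequality that bounds the length of the working string, already with the right constant. Subadditivity shows that two replacements pay for a rule in either encoding. The only facts taken from information theory are Gibbs' inequality and the length of a Huffman code.

The proof of Theorem 1 is complete in Section 3.2. The remaining sections derive the other upper bounds of [5] for grammar compressors from the same tools. The grammar bounds no longer depend on the parsing theorem, but it is useful in its own right, and Section 4 derives it from a telescoping identity.

**Theorem 2** ([5]). *Let $Y$ be a parsing of $S$ into $t$ phrases, and let $L$ be the string of their lengths. For every $k\ge0$,*
$$tH_0(Y)\le nH_k(S)+tk\log\sigma+tH_0(L).$$
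*If $k=o(\log_\sigma n)$ and $t=O(n/\log_\sigma n)$, then both $tH_0(Y)$ and the size of the Huffman coding of $Y$ are at most*
$$nH_k(S)+O\!\left(\frac{n\,(k\log\sigma+1+\log\log_\sigma n)}{\log_\sigma n}\right)=nH_k(S)+o(n\log\sigma).$$

**Related results.** Navarro and Russo [13] obtained the factor $2$ for Re-Pair with fixed-length codes, using a lemma of Kosaraju and Manzini [9]. Ochoa and Navarro [14] obtained the factor $1$ for irreducible grammars under the more elaborate encoding of Kieffer and Yang [8], and they also proved a form of Theorem 2. For the encodings in Theorem 1, the factor $\frac32$ is tight at $k=0$ [5].

Several ideas below are borrowed.

- Inspecting the run when all pairs have become rare comes from [13] and [5].
- Obtaining $\frac32$ as the average of $1$ and $2$ is Gańczorz's idea. The phrase probabilities $\mathcal P_k$ are also his, following [9].
- Our counting lemma is the classical argument of Lempel and Ziv [11], with cost in place of length.
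- The properties we ask of the cost resemble those of prefix complexity [12].

The new ingredient is the capped subadditive cost, used throughout in place of empirical entropies.

## 2 Strings and their costs

Logarithms are binary. As in [5], we assume $2\le\sigma\le n$. A *parsing* of a word is a factorisation into non-empty *phrases*. Occurrences of a pair may overlap unless we say otherwise.

Write $|w|_a$ for the number of occurrences of $a$ in $w$, and put $|w|H_0(w)=\sum_a|w|_a\log(|w|/|w|_a)$. Gibbs' inequality [4] states that
$$|w|H_0(w)\le-\sum_{i}\log p(w[i])\qquad\text{whenever } p\ge0 \text{ and } \sum_a p(a)\le1 .$$

For a word $v$ of length $k$, let $S_v$ be the string of letters that follow the occurrences of $v$ in $S$. Let $\mathbb P(a\mid v)=|S_v|_a/|S_v|$, or $1/\sigma$ if $S_v$ is empty. Then
$$nH_k(S)=\sum_v|S_v|H_0(S_v)=-\sum_{i>k}\log\mathbb P\big(S[i]\bigm| S[i-k..i-1]\big).$$

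We abbreviate
$$H=nH_k(S),\qquad \lambda=\log n,\qquad \delta=\frac{k\log\sigma+2\log\lambda}{\lambda},\qquad R=\delta H+\frac n\lambda+\sigma .$$
Outside Section 4 we assume $k=o(\log_\sigma n)$. Thus $\delta=o(1)$, and we take $n$ large enough that $1/\lambda\le\delta\le1/8$. Since $H\le n\log\sigma$ and $\sigma/\log\sigma=O(n/\lambda)$, we have $R=o(n\log\sigma)$.

A *grammar* for $S$ consists of a starting string $S'$ and $g$ rules $X\to u$, one for each nonterminal, which together generate $S$. Its *right-hand sides* are $S'$ and the strings $u$. We write $W$ for their concatenation and call $m=|W|$ the *size*. A *symbol* is a letter or a nonterminal, and $\exp(U)$ is the word generated by a string of symbols $U$.

A grammar is *proper* if every rule has length at least $2$, every nonterminal is used in deriving $S$, and distinct symbols have distinct expansions. Its derivation tree has at most $n$ inner nodes, so it has at most $2n$ symbols.

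Informally, the cost of a word is the length of the shorter of two descriptions. We either give the word a $\lambda$-bit name, or spell it out in pieces using the order-$k$ statistics of $S$.

**Definition** (cost). For non-empty words $y$ and $x$ over the alphabet of $S$, put
$$\mathcal P_k(y)=\sigma^{-\min(k,|y|)}\prod_{j>k}\mathbb P\big(y[j]\bigm| y[j-k..j-1]\big),\qquad h(y)=-\log\mathcal P_k(y)+2\log\lambda+\frac{3|y|}{\lambda^2},$$
$$c(x)=\min\Big\{\lambda,\ \min_{x=y_1\cdots y_t}\sum_{i=1}^t h(y_i)\Big\},$$
where the inner minimum is over all parsings of $x$. For a symbol $A$, let $c(A)=c(\exp(A))$. For a string of symbols $U$, let $C(U)=\sum_i c(U[i])$.

**Lemma 3.**

- **(C1)** $0\le c(x)\le\lambda$ *and* $c(xy)\le c(x)+c(y)$.
- **(C2)** *The symbols of a proper grammar satisfy* $\sum_A2^{-c(A)}\le3$.
- **(C3)** *If $\exp(U)=S$, then* $C(U)\le H+\delta\lambda|U|+3n/\lambda^2$.

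*Proof.* (C1) The range follows from $h\ge0$. Subadditivity is clear if $c(x)$ or $c(y)$ equals $\lambda$. Otherwise, concatenate optimal parsings of $x$ and $y$.

(C2) Comparison with an integral gives, for every $r>0$,
$$\sum_{\ell\ge1}\frac{2^{-3\ell/r}}{r}\le\frac1{3\ln2}<\frac12. \tag{1}$$
On the words of each fixed length, $\mathcal P_k$ is a probability distribution. So (1) with $r=\lambda^2$ gives $\sum_y2^{-h(y)}\le\frac12$.

Distinct symbols of cost below $\lambda$ have distinct optimal parsings. They therefore contribute at most $\sum_{t\ge1}\big(\sum_y2^{-h(y)}\big)^t\le1$. The other symbols contribute at most $2n\cdot2^{-\lambda}=2$.

(C3) Use $c(y)\le h(y)$ for each phrase $y=\exp(U[i])$. In $-\log\mathcal P_k(y)$, the first $k$ letters contribute at most $k\log\sigma$. Each further letter contributes its own term of the sum defining $H$, and all terms of that sum are non-negative. The phrase lengths add up to $n$. ∎

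By (C2), few symbols or pairs are cheap. A list with little repetition must therefore be expensive.

**Lemma 4** (counting). *Let $z_1,\dots,z_p$ be a list in which no item appears more than $f$ times. Give the items weights $\gamma(z)\ge0$ such that $\sum_z2^{-\gamma(z)}\le K$, where the sum is over distinct items. Then for every $M>1$,*
$$p\le KMf+\frac1{\log M}\sum_{i=1}^p\gamma(z_i).$$
*In particular, a list of symbols, or of pairs of symbols, of a proper grammar in which no item appears more than $\lambda^2$ times satisfies*
$$(1-2\delta)\lambda p\le\sum_{i=1}^p C(z_i)+\frac{9n}\lambda. \tag{2}$$

*Proof.* At most $KM$ distinct items have weight at most $\log M$, and they fill at most $KMf$ places. Every other place carries weight above $\log M$.

For (2), take $\gamma=C$ and $K=9$, as (C2) permits, and take $M=n/\lambda^4$. Multiply by $\log M$ and use $(1-2\delta)\lambda\le\log M\le\lambda$. ∎

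The *potential* of a string of symbols is the average of its cost and its fixed-length size:
$$\Phi(U)=\tfrac12\big(C(U)+\lambda|U|\big).$$
It is additive over symbols, and $C(U)\le\Phi(U)$ by (C1).

**Lemma 5** (two uses pay for a rule). *If $X\to u$ is a rule with $|u|\ge2$, then*
$$2\big(\Phi(u)-\Phi(X)\big)\ge\max\{C(u),\lambda\}.$$

*Proof.* The left side is at least $C(u)+\lambda-c(X)$. By (C1), $c(X)\le\min\{C(u),\lambda\}$. ∎

## 3 Upper bounds for grammar compressors

### 3.1 Encodings

We use the four encodings of [5]. Lengths of right-hand sides are stored in unary.

- *Fully naive:* every symbol of $W$ gets a code of $\lceil\log(\sigma+g)\rceil$ bits.
- *Naive:* $S'$ is Huffman-coded, and the rules use fixed-length codes.
- *Entropy:* $W$ is Huffman-coded.
- *Incremental*, for rules of length $2$: $S'$ is Huffman-coded. The nonterminals are numbered so that the first symbols of their rules form a non-decreasing sequence, which is stored as Elias codes of consecutive differences. The second symbols use fixed-length codes.

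**Lemma 6.** *Up to an additive $O(m+\sigma)$, the encodings of a proper grammar take at most the following numbers of bits.*

| fully naive | naive | entropy | incremental |
|---|---|---|---|
| $\lambda m$ | $C(S')+\lambda(m-\lvert S'\rvert)$ | $C(W)$ | $C(S')+\lambda g$ |

*Proof.* A fixed-length code has at most $\lambda+2$ bits. The Huffman coding of a string $U$ takes at most $|U|H_0(U)+|U|$ bits [4], and its frequency table takes $O(m+\sigma)$ bits in unary. By (C2), Gibbs' inequality applies to $p(A)=2^{-c(A)}/3$ and gives $|U|H_0(U)\le C(U)+2|U|$. Finally, the $g$ differences add up to at most $\sigma+g$, so their codes take $O(\sigma+g)$ bits. ∎

### 3.2 Re-Pair

Re-Pair maintains a *working string*, initially $S$. In each step it considers the pairs that have two non-overlapping occurrences and chooses a most frequent one, say $AB$. It replaces $AB$ by a new symbol $X$ in a left-to-right scan and adds the rule $X\to AB$. It stops when no such pair is left.

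If the chosen pair occurs $f$ times, at least $\max\{2,f/2\}$ occurrences are replaced. In particular, the size of the grammar never grows. At the end no pair occurs more than twice.

The next fact is known [13], and we include its proof.

**Lemma 7.** *The grammar of Re-Pair is proper after every step.*

*Proof.* Only the distinctness of expansions needs an argument. Let $\rho_t$ be the scan of step $t$, viewed as a map on strings. A factor $U$ of the $t$-th working string arises from a factor $U'$ of the previous one. No replacement crosses an end of $U'$, so $U=\rho_t(U')$. By induction, $U=\rho_t\cdots\rho_1(\exp(U))$.

Hence the scans, applied in order to $\exp(X)$, reduce it to the single symbol $X$ and then leave it unchanged. So $\exp(X)$ determines $X$. ∎

To prove Theorem 1, we inspect the first working string in which all pairs are rare. Its cost is at most about $H$, and by counting its fixed-length size is at most about $2H$. Its potential is thus at most about $\frac32H$, and this potential pays for the rest of the run.

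*Proof of Theorem 1.* Let $T$ be the first working string in which no pair occurs more than $\lambda^2$ times, and let $N=|T|$. Call the rules present at that moment *early* and the others *late*. Each early step removed more than $\lambda^2/2$ symbols, so there are at most $2n/\lambda^2$ early rules.

Apply (C3) to $T$. Apply (2) to the $N-1$ adjacent pairs of $T$, whose total cost is at most $2C(T)$. This gives
$$C(T)\le H+\delta\lambda N+O(n/\lambda),\qquad (1-2\delta)\lambda N\le2C(T)+O(n/\lambda). \tag{3}$$
Hence $(1-4\delta)\lambda N\le2H+O(n/\lambda)$, and so
$$\lambda N\le2H+O(R),\qquad N\le\delta\lambda N=O(R),\qquad \Phi(T)\le\tfrac32H+O(R). \tag{4}$$

The final grammar has size $m\le N+4n/\lambda^2=O(R)$. By Lemma 6, each of the two encodings takes at most
$$C(S')+\sum_{X\to u}\max\{C(u),\lambda\}+O(R) \tag{5}$$
bits. An early rule contributes at most $2\lambda$ to the sum, so all early rules contribute $O(n/\lambda)$.

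A late step replaces at least two occurrences of $u$ by $X$. By Lemma 5, it lowers the potential of the working string by at least $\max\{C(u),\lambda\}$. The potential left at the end is $\Phi(S')\ge C(S')$. Thus (5) is at most $\Phi(T)+O(R)\le\frac32H+O(R)$. ∎

Stopping early gives the factor $1$. This follows from Lemma 4 with weights proportional to length, as shown in the Appendix.

**Theorem 8** (cf. [5]). *Let $\xi>0$ and $\beta>2$ be constants. For every $S$, the working string of Re-Pair eventually has length below $(\xi+3\beta)n/\log_\sigma n+2n^{2/\beta}+1$. When this first happens, there are at most $\frac2\xi n^{2/\beta}\log_\sigma n$ rules, and the naive, entropy and incremental encodings take at most $nH_k(S)+o(n\log\sigma)$ bits.*

### 3.3 Irreducible grammars

A proper grammar is *irreducible* [8] if every nonterminal occurs at least twice in $W$ and no pair has two non-overlapping occurrences in the right-hand sides.

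To apply (C3), we turn $W$ into a parsing by a construction from [8], also used in [5]. Let $Z$ be a string listing each nonterminal once.

**Lemma 9.** *For every proper grammar there is a string of symbols $Y$ such that $\exp(Y)=S$ and $W$ is a permutation of $YZ$.*

*Proof.* Start from $S'$ and process the nonterminals by decreasing length of expansion. In the turn of $X$, replace one occurrence of $X$ by its right-hand side. Such an occurrence exists, because $X$ appears in $S'$ or in a rule already processed. Each rule is inserted once and each nonterminal is removed once. ∎

**Theorem 10.** *For an irreducible grammar generating $S$, the entropy encoding takes at most $2H+O(R)$ bits, and the fully naive encoding takes at most $5H+O(R)$ bits.*

The corresponding constants in [5] are $2$ and $6$.

*Proof.* Take $Y$ from Lemma 9. Every nonterminal occurs at least twice in $W$, and hence at least once in $Y$. So $C(Z)\le C(Y)$ and $C(W)\le2C(Y)$.

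The right-hand sides contain $m-g-1$ adjacent pairs, none more than twice. Apply (2) to these pairs and to the $g$ symbols of $Z$, and add the results:
$$(1-2\delta)\lambda m\le2C(W)+C(Z)+O(n/\lambda)\le5C(Y)+O(n/\lambda).$$
By (C3), $C(Y)\le H+\delta\lambda m+O(n/\lambda)$. Therefore $(1-7\delta)\lambda m\le5H+O(n/\lambda)$. It follows that $\lambda m\le5H+O(R)$, that $m\le\delta\lambda m=O(R)$, and that $C(W)\le2H+O(R)$. Lemma 6 finishes the proof. ∎

### 3.4 Greedy

A step of Greedy takes a string $u$, with $|u|\ge2$, that has $f\ge2$ non-overlapping occurrences in the right-hand sides. It replaces them from left to right by a new symbol $X$ and adds the rule $X\to u$. The string $u$ is chosen to maximise the decrease in size, which is $(f-1)(|u|-1)-1\ge0$. In particular, if some pair occurs $f'\ge3$ times, there is a next step, and it lowers the size by at least $f'/2-2$.

Like [5], we use the following structural facts of Charikar et al. [3]. After every step the grammar is proper and each nonterminal occurs at least twice in $W$. The final grammar is irreducible.

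The analysis follows that of Re-Pair. Since Greedy may rewrite old rules, we sum the changes of potential along a derivation.

**Theorem 11** (cf. [5]). *For the output of Greedy, the entropy encoding takes at most $\frac32H+O(R)$ bits, and the fully naive encoding takes at most $2H+O(R)$ bits.*

*Proof.* Consider the first moment at which no pair occurs more than $\lambda^2$ times in the right-hand sides. Let $T$ be their concatenation and $N=|T|$. Define early and late rules as before. The number of early rules is $g_0\le n/(\lambda^2/2-2)$.

By Lemma 9 and (C3), $C(T)\le H+\delta\lambda N+3n/\lambda^2+\lambda g_0$. Inequality (2) applies to the $N-g_0-1$ adjacent pairs inside the right-hand sides. Since $\lambda g_0=O(n/\lambda)$, we obtain (3), and hence (4). The final size satisfies $m\le N=O(R)$, so Lemma 6 gives the fully naive bound.

At any later moment, let $V$ be the concatenation of the current starting string and the current right-hand sides of the early rules. Then the late rules derive $T$ from $V$, and each of them is applied at least twice in this derivation. This holds by induction: every current right-hand side appears in the derivation forest, so a step inserts at least two nodes labelled with the new nonterminal and removes no node.

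Now take the final grammar and sum Lemma 5 over this derivation:
$$C(W)=C(V)+\sum_{\text{late }X\to u}C(u)\le\Phi(V)+\big(\Phi(T)-\Phi(V)\big)=\Phi(T).$$
The entropy bound follows from (4) and Lemma 6. ∎

**Theorem 12** (cf. [5]). *Let $\xi>0$ and $\beta>2$ be constants. For every $S$, the grammar of Greedy eventually has size below $(2\xi+10\beta)n/\log_\sigma n+8n^{2/\beta}+2$. When this first happens, there are at most $\frac2\xi n^{2/\beta}\log_\sigma n$ rules, and the entropy encoding takes at most $nH_k(S)+o(n\log\sigma)$ bits.*

The proof is in the Appendix.

## 4 The entropy of a parsing

We now prove Theorem 2, without costs or phrase probabilities. The idea is to reveal a phrase by giving first its length and then its letters. The resulting identity is the chain rule for entropy, in the form familiar from wavelet trees [6].

*Proof of Theorem 2.* Let $n_{\ell,u}$ be the number of phrases of $Y$ that have length $\ell$ and prefix $u$. For $|u|<\ell$, let $S_{\ell,u}$ be the string of letters that follow the prefix $u$ in those phrases. With $\epsilon$ denoting the empty word, each phrase $y$ of length $\ell$ satisfies
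$$\log\frac t{n_{\ell,y}}=\log\frac t{n_{\ell,\epsilon}}+\sum_{j=1}^{\ell}\log\frac{n_{\ell,y[1..j-1]}}{n_{\ell,y[1..j]}} .$$
Summing over the $t$ phrases gives the identity
$$tH_0(Y)=tH_0(L)+\sum_{\ell,u}|S_{\ell,u}|H_0(S_{\ell,u}).$$

The strings $S_{\ell,u}$ with $|u|<k$ contain at most $tk$ letters in total, so they contribute at most $tk\log\sigma$.

For each $v$ of length $k$, the strings $S_{\ell,u}$ with $u$ ending in $v$ are disjoint subsequences of $S_v$. By Gibbs' inequality with $p=\mathbb P(\cdot\mid v)$, together they contribute at most $|S_v|H_0(S_v)$. Summing over $v$ proves the first claim.

For the second claim, (1) and Gibbs' inequality give $tH_0(L)\le t\log r+3n/r$. Take $r=\log_\sigma n$. Huffman coding, with its frequency table, adds $O(t)$ bits. ∎

## Appendix: Proofs for Sections 3.2 and 3.4 (early stopping)

*Proof of Theorems 8 and 12.* Put $b=n/\log_\sigma n$ and $M=n^{2/\beta}$. Give a pair $AB$ the weight $2|\exp(AB)|\log\sigma$. Symbols have distinct expansions and $\sum_{\ell\ge1}\sigma^\ell\sigma^{-2\ell}\le1$, so the first part of Lemma 4 applies with $K=1$, for every $n$. Thus a list of $p$ pairs, with total expansion length $E$ and maximum multiplicity $f$, satisfies
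$$p\le Mf+\frac{\beta E}{\log_\sigma n}. \tag{6}$$

*Re-Pair.* Take the adjacent pairs of the working string, so that $E\le2n$. While its length is at least $(\xi+3\beta)b+2M+1$, inequality (6) gives $f>\xi b/M+2$. So there is a next step, and it removes more than $\xi b/(2M)$ symbols.

*Greedy.* Take the adjacent pairs in the right-hand sides. There are $m-g-1\ge m/2-1$ of them. Each nonterminal occurs in the string $Y$ of Lemma 9, so $|\exp(W)|\le2n$ and $E\le4n$. While $m\ge(2\xi+10\beta)b+8M+2$, inequality (6) gives $f>\xi b/M+4$. So there is a next step, and it lowers the size by more than $\xi b/(2M)$.

In both cases the threshold is crossed after $g\le2nM/(\xi b)=\frac2\xi M\log_\sigma n$ steps. At that moment $\lambda g=o(n)$ and $m=O(b)$, so $\lambda m=O(n\log\sigma)$. Lemma 9 and (C3) give
$$C(S')\le C(W)\le H+\delta\lambda m+3n/\lambda^2+\lambda g=H+o(n\log\sigma).$$
All the stated bounds now follow from Lemma 6, using $m-|S'|=2g$ for Re-Pair. ∎
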